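\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bits}{\{0,1\}}

\title{Tight Bounds for Distinguishing Pseudorandom Generators\\ and Block Ciphers with Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An attacker on a public cryptographic primitive can precompute $S$ bits of advice and then evaluate the primitive $T$ times. For an ideal pseudorandom generator or block cipher with $N$ keys, the known bounds on the distinguishing advantage are of order $\sqrt{ST/N}$, and it has been open whether any attack achieves this. We show that none does. The advantage is $O(\sqrt{S/N}+ST/N)$, which is optimal up to a constant factor whenever $ST^2\le N$. For the generator built from a random permutation and a hard-core bit, we prove the same bound, and it is optimal for all $S$ and $T$ up to a factor $\log N$. For the Even--Mansour cipher with $q$ construction queries, we prove $q$ times this bound, which is again optimal when $ST^2\le N$. Moreover, using $r$ independent keys raises the bound for generators and ideal ciphers to the $r$th power.
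\end{abstract}

\section{Introduction}

Hash functions and block ciphers are public, and a standardized one stays in use for decades. An attacker can therefore run a long computation on the primitive once, keep a summary of the result, and consult this summary in every later attack. The usual model for this treats the primitive as an ideal random object. The attacker keeps $S$ arbitrary bits about it and then makes $T$ queries to it.

For recovering one of $N$ keys, the success probability in this model is at most about $ST/N$. Most applications need more than this, namely that the outputs look random. Here the proofs have only given the square root, $\sqrt{ST/N}$. Some square root is unavoidable, because advantage $\sqrt{S/N}$ can be reached with no queries at all. The question is whether $T$ belongs under it.

\subsection{Prior work}

One line of work constructs attacks. Hellman \cite{Hel} showed how to invert functions and permutations with precomputed tables. De, Trevisan and Tulsiani \cite{DTT} showed that every length-increasing generator can be distinguished with advantage $\epsilon$ using about $\epsilon^2N$ bits of advice. Bernstein and Lange \cite{BL} discussed what such attacks mean for the concrete security of AES. Fouque, Joux and Mavromati \cite{FJM} gave a preprocessing attack on the Even--Mansour cipher \cite{EM}.

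Another line of work proves security. Yao \cite{Yao} proved the first time--space bound for inversion. For distinguishing, the bound $\sqrt{ST/N}$ was proved in \cite{DTT} for a generator built from a random permutation, and by Dodis, Guo and Katz \cite{DGK} for a random function. Coretti, Dodis, Guo and Steinberger \cite{CDGS} recovered the latter bound by presampling, a technique of Unruh \cite{Unr} which replaces the advice by $P$ fixed entries of the oracle. They reduced the additive loss of this replacement to $O(ST/P)$, which is optimal in general. Balancing this loss against $P/N$ is what produces the square root. Coretti, Dodis and Guo \cite{CDG} extended the method to ideal ciphers and random permutations, with the same square root.

The closest work to ours in method is that of Akshima, Besselman, Guo, Xie and Ye \cite{ABGXY}. Refining an approach of Gravin, Guo, Kwok and Lu \cite{GGKL}, they reduced security against $S$ bits of advice to the bias of the XOR of about $S$ copies of the game. With this they removed the square root for the decisional Diffie--Hellman problem in generic groups. We use their reduction. Such an improvement is not possible for every game, since Corrigan-Gibbs and Kogan \cite{CK18} showed that the square root is attained for the squared version of that problem.

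\subsection{Our Contribution}

We show that, for the basic symmetric primitives, the $T$ queries contribute only a linear term to the advantage. Table~\ref{tab} compares our bounds with the best earlier bounds known to us. The table omits constants, and also logarithmic factors in the earlier bounds. The number of queries to the keyed construction is denoted by $q$.

\begin{table}[h]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Construction & Earlier bound & This paper & Optimal for\\
\midrule
Random function generator & $\sqrt{ST/N}$ \cite{DGK,CDGS} & $\sqrt{S/N}+ST/N$ & $ST^2\le N$\\
Ideal cipher & $\sqrt{S(T+q)/N}$ \cite{CDG} & $\sqrt{S/N}+ST/N$ & $ST^2\le N$\\
Permutation generator & $\sqrt{ST/N}$ \cite{DTT} & $\sqrt{S/N}+ST/N$ & all $S,T$ (up to $\log N$)\\
Even--Mansour & $\sqrt{S(T+q)q/N}$ \cite{CDG} & $q(\sqrt{S/N}+ST/N)$ & $ST^2\le N$\\
\bottomrule
\end{tabular}
\caption{Bounds on the distinguishing advantage.}\label{tab}
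\end{table}

In particular, when $ST^2\le N$, an attacker who never evaluates the primitive is optimal up to a constant factor. For instance, take an ideal cipher with $128$-bit keys and $S=T=2^{40}$. Then $\sqrt{ST/N}=2^{-24}$, while we show that the advantage lies between $2^{-48}$ and $2^{-39}$.

Our argument uses the fact that the attacker does not know which part of the primitive the challenger has used. Suppose that many copies of the game share one primitive, and that the part used by some copy is touched by nothing else. Then that copy can be switched between real and ideal without changing anything the attackers see, so all such outcomes cancel. In the remaining outcomes every copy is touched. A collision between two challengers can touch two copies at once, and this gives the square root term. A query of an attacker touches only one, and this gives the linear term.

\subsection{Notational Conventions}

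We write $[N]$ for $\{1,\dots,N\}$ and $\oplus$ for bitwise addition modulo $2$. An integer smaller than $2^n$ is identified with its $n$-bit expansion when needed. The $t$-fold iterate of a map $f$ is $f^t$. The parameters $S\ge1$ and $T\ge0$ are integers. All probability spaces are finite, and all queries are classical.

\subsection{Structure of the document}

Section~\ref{sec:prelim} describes the model and the reduction to attackers without advice. Section~\ref{sec:results} states the results. Section~\ref{sec:steps} gives an overview of the security proof and states the two propositions on which it rests. Section~\ref{sec:details} proves the security bounds, and Section~\ref{sec:opt} proves their optimality. The two propositions are proved in Sections~\ref{sec:array} and~\ref{sec:perm}. The appendices contain the proofs of three auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

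\subsection{Distinguishing with Preprocessing}

A game consists of a random oracle $O$ and a challenger. The challenger has access to $O$, private coins, and a secret bit $b$. We call $b=1$ the real world and $b=0$ the ideal world.

An \emph{$(S,T)$-attacker} works in two phases. In the first phase it sees all of $O$ and produces an advice string in $\bits^S$. In the second phase an online algorithm receives the advice, interacts with the challenger, makes at most $T$ adaptive queries to $O$, and outputs a bit $b'$. The advantage of the attacker is
\[
\big|\PP(b'=1\mid b=1)-\PP(b'=1\mid b=0)\big|,
\]
and $\Adv(S,T)$ denotes the largest advantage of an $(S,T)$-attacker.

Computation is free in both phases. The two phases may share public coins that are independent of $O$. Fixing the best value of these coins does not decrease the advantage, so in upper bounds we may assume that the attacker is deterministic.

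\subsection{The $k$-fold Experiment}

Fix a deterministic online algorithm that makes at most $T$ queries and receives no advice. In the \emph{$k$-fold experiment}, we draw a single oracle $O$ and play $k$ copies of the game against this algorithm. The copies have independent uniform bits $b_1,\dots,b_k$ and independent challenger coins, and they do not communicate. With $b'_i$ denoting the output in copy $i$, let
\[
\sigma:=\prod_{i=1}^k(-1)^{b_i+b'_i}.
\]
In what follows, $k$ is the even integer in $\{S,S+1\}$, so that $S\le k\le 2S$. The next lemma is the reduction of \cite{GGKL,ABGXY} in the form that we need.

\begin{lem}\label{lem:xor}
If $|\EE\sigma|\le\epsilon^k$ for every online algorithm as above, then $\Adv(S,T)\le2\epsilon$.
\end{lem}

\begin{proof}
Take a deterministic attacker. For $z\in\bits^S$, run its online algorithm with the advice fixed to $z$, and let
\[
g_z(O):=\PP(b'=1\mid b=1,O)-\PP(b'=1\mid b=0,O).
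\]
For uniform $b$ we have $g_z(O)=\EE[(-1)^{b+b'}\mid O]$. The $k$ copies are independent given $O$, so $\EE[g_z(O)^k]=\EE\sigma\le\epsilon^k$. Since $k$ is even, the advantage is at most
\[
\EE\max_z|g_z(O)|\le\Big(\sum_z\EE[g_z(O)^k]\Big)^{1/k}\le2^{S/k}\epsilon\le2\epsilon.\qedhere
\]
\end{proof}

\section{Problem Statement and Main Results}\label{sec:results}

We study three games. The first one covers primitives in which the key selects an independent random object. Let $\GG$ be a finite group and let $r\ge1$. In the \emph{$r$-key game}, the oracle is an array of independent uniform elements $X_1,\dots,X_N$ of $\GG$, which we call cells. A query reveals one cell. The challenger picks independent uniform keys $J_1,\dots,J_r\in[N]$ and an independent uniform $Y\in\GG$. It sends $X_{J_1}\cdots X_{J_r}$ if $b=1$, and $Y$ if $b=0$.

\begin{thm}\label{thm:key}
The following hold for the $r$-key game.
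\begin{enumerate}
\item \textbf{(Security)} For all $S$ and $T$,
\[
\Adv(S,T)\le2\cdot10^r\left(\sqrt{\frac{rS}{N}}+\frac{ST}{N}\right)^r.
\]
\item \textbf{(Optimality)} Assume $S\le N$. If $r=1$ and $|\GG|\ge2N$, then $\Adv(S,0)\ge\frac1{10}\sqrt{S/N}$. If $\GG=(\bits^m,\oplus)$ with $m\ge S$, then $\Adv(S,0)\ge\frac1{34}\big(\frac{S}{32N}\big)^{r/2}$ for every $r$.
\end{enumerate}
\end{thm}

The standard settings are special cases of this game.

\begin{cor}\label{cor}
Let $J$ be a uniform key in $[N]$, and consider distinguishing
\begin{enumerate}
\item $H(J)$ from a uniform string, where the oracle is a random function $H:[N]\to\bits^m$;
\item $H(J,\cdot)$ from a random function, where the oracle is a random function $H:[N]\times\bits^n\to\bits^m$;
\item $E_J$ from a random permutation, where the oracle is an ideal cipher $(E_j:j\in[N])$, and all permutations can be queried in both directions.
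\end{enumerate}
In each case $\Adv(S,T)\le20(\sqrt{S/N}+ST/N)$, however many queries are made to the challenger. In particular, $\Adv(S,T)\le40\sqrt{S/N}$ when $ST^2\le N$.
\end{cor}

\begin{proof}
Take $r=1$, and let $\GG$ be the group of strings, of functions, or of permutations, respectively. A query to the primitive can be answered by reading one cell. The element of $\GG$ sent by the challenger answers all queries to the challenger. Finally, $ST^2\le N$ is equivalent to $ST/N\le\sqrt{S/N}$.
\end{proof}

With the same choices of $\GG$, the case $r\ge2$ describes the XOR of $r$ generators or functions, and $r$-fold encryption, under independent keys. Without preprocessing, such a product bound for double encryption is due to Aiello et al.\ \cite{ABDV}.

In the next two games, $N=2^n$ and the oracle is a uniform permutation $\pi$ of $\bits^n$. In the \emph{hard-core game}, $\pi$ can be queried in the forward direction only, and $h:\bits^n\to\bits$ is any fixed balanced function, such as the first bit. The challenger sends $(\pi(x),h(x))$ for a uniform $x$ if $b=1$, and a uniform element of $\bits^{n+1}$ if $b=0$.

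\begin{thm}\label{thm:hc}
The following hold for the hard-core game, for all $S$ and $T$.
\begin{enumerate}
\item \textbf{(Security)} $\displaystyle\Adv(S,T)\le33\left(\sqrt{\frac SN}+\frac{ST}N\right)$.
\item \textbf{(Optimality)} $\displaystyle\Adv(S,T)\ge\frac1{20}\min\left\{1,\ \sqrt{\frac SN}+\frac{ST}{nN}\right\}$.
\end{enumerate}
\end{thm}

In the \emph{Even--Mansour game}, $\pi$ can be queried in both directions. The key is a pair $(u,v)$, independent of $\pi$, in which each of $u$ and $v$ is uniform in $\bits^n$. This includes both independent keys and $u=v$. The cipher is
\[
E(x):=\pi(x\oplus u)\oplus v.
\]
The attacker makes at most $q$ adaptive queries, in either direction, to $E$ if $b=1$ and to an independent uniform permutation $\rho$ if $b=0$.

\begin{thm}\label{thm:em}
The following hold for the Even--Mansour game.
\begin{enumerate}
\item \textbf{(Security)} For all $S$, $T$ and $q\ge1$, we have $\displaystyle\Adv(S,T)\le87\,q\left(\sqrt{\frac SN}+\frac{ST}N\right)$.
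\item \textbf{(Optimality)} If $q\ge16$ and $N\ge256$, then $\displaystyle\Adv(S,0)\ge\frac1{1800}\min\left\{1,\ q\sqrt{\frac SN}\right\}$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that the cost of an attack is measured by $S+T$. By Theorem~\ref{thm:hc}, advantage $\epsilon\in[N^{-1/2},1/20]$ in the hard-core game costs $\min\{\epsilon^2N,\sqrt{\epsilon N}\}$, up to logarithmic factors. The bound $\sqrt{ST/N}$ only shows that the cost is at least of order $\epsilon\sqrt N$.
\end{rem}

\begin{rem}
We do not determine the advantage in Theorems~\ref{thm:key} and~\ref{thm:em} when $ST^2>N$. For the generator $H$ with $2^m\ge2N$, an algorithm that finds and verifies a preimage with probability $\epsilon$ distinguishes with advantage at least $\epsilon/2$. Hence, improving the term $ST/N$ would also improve the corresponding bound for inverting $H$. Substantially improving Yao's bound for inversion is a separate open problem, which is tied to circuit lower bounds \cite{CK19}.
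\end{rem}

\section{Steps of the Security Proof}\label{sec:steps}

By Lemma~\ref{lem:xor}, it suffices to bound $|\EE\sigma|$. We do this in two steps for each game.

\subsection{Cancelling Outcomes with an Isolated Key}

We call a key of the $k$-fold experiment \emph{isolated} if the part of the oracle that belongs to it is used by no other key and by no oracle query of any copy. The precise definition depends on the game. Let $\Omega_0$ be the set of outcomes with at least one isolated key. In Section~\ref{sec:details}, we construct an involution of $\Omega_0$ that preserves probabilities and changes the sign of $\sigma$. Then $\Omega_0$ contributes zero to $\EE\sigma$, and so
\begin{equation}\label{eq:cancel}
|\EE\sigma|\le\PP(\text{no key is isolated}).
\end{equation}
For independent systems, the idea that a combination is biased only when every component fails underlies the amplification theorems of Maurer, Pietrzak and Renner \cite{MPR}. In our setting the copies are not independent, because they share the oracle.

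\subsection{Bounding the Probability that No Key is Isolated}

We reveal the experiment step by step, in such a way that at most two keys lose their isolation in each step. The following lemma, proved in Appendix~\ref{app:tail}, shows that only the double losses appear under a square root.

\begin{lem}\label{lem:tail}
Let $\xi_1,\dots,\xi_L\in\{0,1,2\}$ be adapted to a filtration $(\mathcal F_t)$. Assume that
\[
\PP(\xi_t=1\mid\mathcal F_{t-1})\le\lambda_t,\qquad\PP(\xi_t=2\mid\mathcal F_{t-1})\le\mu_t,
\]
where $\lambda_t$ and $\mu_t$ are $\mathcal F_{t-1}$-measurable. Assume also that $\sum_t\lambda_t\le\lambda$ and $\sum_t\mu_t\le\mu$ always hold, for constants $\lambda,\mu>0$. Then, for every integer $m\ge1$,
\[
\PP\Big(\sum_t\xi_t=m\Big)\le e^m\left(\frac\lambda m+\sqrt{\frac\mu m}\right)^m.
\]
\end{lem}

We use this lemma to prove the next two propositions. The first one serves for Theorems~\ref{thm:key} and~\ref{thm:hc}, and is proved in Section~\ref{sec:array}.

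\begin{prop}\label{prop:array}
Let $X=(X_1,\dots,X_N)$ be exchangeable, let $J_1,\dots,J_m$ be uniform in $[N]$, and let $R$ be a further random variable, with $X,J_1,\dots,J_m,R$ independent. A deterministic algorithm is given $R$ and the values $X_{J_1},\dots,X_{J_m}$, and adaptively reads at most $P$ cells of $X$. Call $i\in[m]$ isolated if cell $J_i$ is not read and $J_i\ne J_l$ for all $l\ne i$. Then
\[
\PP(\text{no $i$ is isolated})\le e^m\left(\frac{P+m}N+\sqrt{\frac mN}\right)^m.
\]
\end{prop}

The second one serves for Theorem~\ref{thm:em}, and is proved in Section~\ref{sec:perm}. We call a pair $(x,\pi(x))$ an \emph{edge} of $\pi$, with \emph{input} $x$ and \emph{output} $\pi(x)$. A query to $\pi$ or to an Even--Mansour cipher over $\pi$, in either direction, \emph{uses} exactly one edge.

\begin{prop}\label{prop:perm}
Let $E_1,\dots,E_k$ be Even--Mansour ciphers over the same $\pi$ with independent keys, and let $R$ be independent of $\pi$ and the keys. A deterministic algorithm is given $R$ and makes at most $P\ge1$ adaptive queries in total to $\pi,E_1,\dots,E_k$, in either direction. At most $d\ge1$ of these go to each $E_i$. Call $i$ isolated if no edge used by a query to $E_i$ is also used by a query to $\pi$ or to some $E_l$ with $l\ne i$. Then
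\[
\PP(\text{no $i$ is isolated})\le e^k\left(\frac{4dP}N+d\sqrt{\frac{2k}N}\right)^k.
\]
\end{prop}

\section{Details of the Security Proof}\label{sec:details}

Throughout this section, we use the following fact. If the oracles of a deterministic algorithm are modified without changing the answer to any query that it made, then its run is unchanged.

\subsection{The $r$-key Game}

\begin{proof}[Proof of Theorem~\ref{thm:key}, part 1]
We may assume $rS\le N$, since otherwise the bound exceeds $1$. An outcome of the $k$-fold experiment consists of $X$ and of $(b_i,Y_i,J_{i,1},\dots,J_{i,r})$ for $i\in[k]$. All outcomes are equally likely. Let $W_i:=X_{J_{i,1}}\cdots X_{J_{i,r}}$. Call $(i,j)$ isolated if $J_{i,j}$ differs from the other $kr-1$ keys and no copy reads cell $J_{i,j}$.

For an outcome in $\Omega_0$, let $(i,j)$ be the lexicographically first isolated pair, and put $J:=J_{i,j}$. Write $W_i=AX_JB$, where $A$ and $B$ are the products of the factors before and after position $j$. Neither of them involves cell $J$. Make the replacements
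\[
X_J\leftarrow A^{-1}Y_iB^{-1},\qquad Y_i\leftarrow W_i,\qquad b_i\leftarrow1-b_i
\]
simultaneously. This exchanges $W_i$ with $Y_i$ and leaves $W_l$ unchanged for $l\ne i$. Hence every copy receives the same challenge as before. Cell $J$ is not read, so all runs are unchanged, and so is the set of isolated pairs. Applying the map again therefore selects the same pair and restores the original outcome. The outputs are unchanged and exactly one secret bit is flipped, so $\sigma$ changes sign. This proves \eqref{eq:cancel}.

The $k$ runs together form an algorithm as in Proposition~\ref{prop:array}, with $m=kr$, $P=kT$ and $R=(b_i,Y_i)_{i\in[k]}$. Thus $|\EE\sigma|\le\delta^{kr}$, where
\[
\delta:=e\left(\frac{kT+kr}N+\sqrt{\frac{kr}N}\right)\le e\left(\frac{2ST}N+(2+\sqrt2)\sqrt{\frac{rS}N}\right)\le10\left(\sqrt{\frac{rS}N}+\frac{ST}N\right).
\]
Here we used $k\le2S$ and $rS/N\le\sqrt{rS/N}$. Lemma~\ref{lem:xor} with $\epsilon=\delta^r$ gives the result.
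\end{proof}

\subsection{The Hard-core Game}

\begin{proof}[Proof of Theorem~\ref{thm:hc}, part 1]
We may assume $S\le N$. For $c\in\bits$, list $h^{-1}(c)$ as $x^c_1,\dots,x^c_{N/2}$, and define the cells
\[
X_j:=(\pi(x^0_j),\pi(x^1_j)),\qquad j\in[N/2].
\]
These cells are exchangeable, and a query to $\pi$ is answered by reading one of them. We may generate the challenge from independent uniform $J\in[N/2]$ and $c,c'\in\bits$. It equals $(\pi(x^c_J),c)$ if $b=1$, and $(\pi(x^c_J),c')$ if $b=0$.

An outcome of the $k$-fold experiment consists of $\pi$ and of $(b_i,J_i,c_i,c'_i)$ for $i\in[k]$, and all outcomes are equally likely. Define isolation as in Proposition~\ref{prop:array}. For an outcome in $\Omega_0$, let $i$ be the least isolated index. Flip $b_i$, exchange $c_i$ with $c'_i$, and, if $c_i\ne c'_i$, exchange the two entries of cell $J_i$. The oracle is still a permutation, and both components of challenge $i$ keep their values. No other challenge and no query involves cell $J_i$. Hence all runs and the set of isolated indices are unchanged. As before, this map is an involution that changes the sign of $\sigma$, so \eqref{eq:cancel} holds.

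Now apply Proposition~\ref{prop:array} with $N/2$ cells, $m=k$, $P=kT$ and $R=(b_i,c_i,c'_i)_{i\in[k]}$. Together with Lemma~\ref{lem:xor}, it gives
\[
\Adv(S,T)\le2e\left(\frac{2k(T+1)}N+\sqrt{\frac{2k}N}\right)\le2e\left(\frac{4ST}N+6\sqrt{\frac SN}\right).
\]
Since $12e<33$, the bound follows.
\end{proof}

\subsection{The Even--Mansour Game}

\begin{proof}[Proof of Theorem~\ref{thm:em}, part 1]
An outcome consists of $\pi$ and of $(b_i,u_i,v_i,\rho_i)$ for $i\in[k]$. Both $E_i$ and $\rho_i$ are defined whatever the value of $b_i$ is. Let $D_i$ be the set of plaintexts that occur in the interaction of copy $i$ with its challenger, as forward queries or as answers to inverse queries. Then $|D_i|\le q$. Define
\[
V_i:=E_i(D_i)\cup\rho_i(D_i),\qquad\Phi_i:=\{y\oplus v_i:y\in V_i\}.
\]
Let $Q$ be the set of outputs of the edges used by the direct queries to $\pi$ in all copies. Call $i$ isolated if $\Phi_i$ is disjoint from $Q$ and from $\Phi_l$ for all $l\ne i$.

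\underline{The involution.} For an outcome in $\Omega_0$, let $i$ be the least isolated index. Define a permutation $\theta$ of $\bits^n$ by three rules:
\begin{itemize}
\item $\theta(E_i(x))=\rho_i(x)$ for $x\in D_i$;
\item $\theta$ maps $\rho_i(D_i)\setminus E_i(D_i)$ onto $E_i(D_i)\setminus\rho_i(D_i)$ in increasing order;
\item $\theta$ fixes every point outside $V_i$.
\end{itemize}
The two sets in the second rule have equal size, so $\theta$ is a permutation. Flip $b_i$, and replace $\pi$ and $\rho_i$ by
\[
\pi'(x):=\theta(\pi(x)\oplus v_i)\oplus v_i,\qquad\rho'_i:=\theta^{-1}\circ\rho_i.
\]
The new cipher of copy $i$ is $E'_i=\theta\circ E_i$. Hence $E'_i=\rho_i$ and $\rho'_i=E_i$ on $D_i$. Since $b_i$ was flipped, the challenger of copy $i$ gives the same answers as before.

Every edge of $\pi$ with output outside $\Phi_i$ is also an edge of $\pi'$. By isolation, this includes all edges used by direct queries, and all edges that determine $E_l$ on $D_l$ for $l\ne i$. Therefore all runs are unchanged. So are $Q$ and all the sets $D_l$, $V_l$ and $\Phi_l$, and hence the set of isolated indices. For the new outcome, the three rules produce $\theta^{-1}$, so the map is an involution. It preserves probabilities, because the keys are unchanged and the other components are uniform and independent of them. It changes the sign of $\sigma$, so \eqref{eq:cancel} holds.

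\underline{The probability of no isolation.} Let $R:=(b_i,\rho_i)_{i\in[k]}$. Consider the algorithm that performs the $k$ runs and then makes the following extra queries for each $i$. If $b_i=0$, it queries $E_i$ on $D_i$. In both cases, it queries $E_i^{-1}$ on $\rho_i(D_i)$. In total it makes at most $2q$ queries to $E_i$, and these use exactly the edges with outputs in $\Phi_i$. Thus our notion of isolation agrees with that of Proposition~\ref{prop:perm}, which we apply with $d=2q$ and $P=k(T+2q)$.

Put $w:=q\sqrt{S/N}$. By Lemma~\ref{lem:xor} and $k\le2S$,
\[
\Adv(S,T)\le2e\left(\frac{8qk(T+2q)}N+2q\sqrt{\frac{2k}N}\right)\le2e\left(\frac{16qST}N+32w^2+4w\right).
\]
If $w\le1/32$, then $32w^2+4w\le5w$, and the claim follows from $32e<87$. If $w>1/32$, the claimed bound exceeds $1$.
\end{proof}

\section{Proof of Optimality}\label{sec:opt}

In this section we prove the second parts of the three theorems. The attacks are built from known ideas. We give the proofs so that the bounds can be compared in the same model. We first state two lemmas, which are proved in Appendix~\ref{app:opt}. The first is a version of the distinguisher of \cite{DTT}.

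\begin{lem}\label{lem:sign}
Suppose that a procedure computes a label from its interaction with the challenger, using public coins but no advice and no oracle queries. Suppose that $U$ is a set of at most $M$ labels, determined by the oracle and the public coins, such that
\[
\PP(\text{label}\in U\mid b=1)-\PP(\text{label}\in U\mid b=0)\ge\tfrac12.
\]
Then $\Adv(S,0)\ge\frac1{10}\min\{1,\sqrt{S/M}\}$.
\end{lem}

The second is a nonasymptotic form of a classical fact about random mappings \cite{FO}.

\begin{lem}\label{lem:image}
If $f:[N]\to[N]$ is uniform and $1\le t\le\sqrt N$, then $\EE|f^t([N])|\le3N/t$.
\end{lem}

\subsection{The $r$-key Game}

\begin{proof}[Proof of Theorem~\ref{thm:key}, part 2]
For the first claim, apply Lemma~\ref{lem:sign} with the challenge as the label and $U=\{X_1,\dots,X_N\}$. The label lies in $U$ with probability $1$ in the real world, and with probability at most $N/|\GG|\le1/2$ in the ideal world.

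For the second claim, let $\alpha$ range over the $2^S-1$ nonzero linear forms in the first $S$ coordinates, and let $\beta_\alpha:=\frac1N\sum_j(-1)^{\alpha(X_j)}$. These variables are pairwise independent. Split $[N]$ into $s:=\lceil S/4\rceil$ blocks, each of size at least $N/(2s)$. A sum $Z$ of $a$ independent uniform signs has $\EE Z^4\le3a^2$. By the Paley--Zygmund inequality and symmetry, $\PP(Z\ge\sqrt a/2)\ge3/32>1/16$. Applying this to every block, we get
\[
\PP(\beta_\alpha\ge\gamma)\ge16^{-s}\ge2^{-S-3},\qquad\text{where }\gamma:=\sqrt{S/(32N)}\le\sqrt{s/(8N)}.
\]
The number of $\alpha$ with $\beta_\alpha\ge\gamma$ thus has mean at least $1/16$, and its variance is at most its mean. Hence it is positive with probability at least $1/17$.

The advice is such an $\alpha$ if one exists, and the zero form otherwise. The attacker outputs $1$ if the stored form vanishes on the challenge. Given $X$, the difference between the two worlds is $\beta_\alpha^r/2$ in the first case and $0$ in the second. So the advantage is at least $\gamma^r/34$.
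\end{proof}

The first of these attacks does not need the whole challenge. In the last two cases of Corollary~\ref{cor}, the label can be the list of answers to a few fixed queries, provided that this list has at least $2N$ possible values.

\subsection{The Hard-core Game}

\begin{proof}[Proof of Theorem~\ref{thm:hc}, part 2]
Lemma~\ref{lem:sign}, with $U$ equal to the image of the generator, gives advantage $\frac1{10}\min\{1,\sqrt{S/N}\}$. It therefore suffices to achieve advantage $\frac18\min\{1,ST/(nN)\}$ when $T\ge1$.

On challenge $(y,c)$, the attacker outputs $1$ if it finds $x=\pi^{-1}(y)$ and $h(x)=c$. If the search succeeds for a fraction $p$ of all $y$, the advantage is $p/2$. When $S<2n$, querying fixed points gives $p=\min\{1,T/N\}$, which is enough.

When $S\ge2n$, we use Hellman's method \cite{Hel}. An \emph{arc} is a set $\{\pi(a),\dots,\pi^T(a)\}$, with start $a$ and end $\pi^T(a)$. In each cycle of length $\ell>T$, choose $\lfloor\ell/T\rfloor$ disjoint arcs. They cover at least half of the cycle. The advice lists the starts and ends of $\lfloor S/(2n)\rfloor\ge S/(4n)$ of these arcs. If there are fewer arcs, it lists all of them with repetitions, and if there are none it lists pairs whose start equals their end.

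The online algorithm sets $x:=y$ and repeats the following step at most $T$ times. If $x$ is a stored end, it replaces $x$ by the corresponding start. It then queries $\pi(x)$, stops if the answer is $y$, and otherwise sets $x:=\pi(x)$. This inverts every point on a cycle of length at most $T$. It also inverts the point $y=\pi^j(a)$ of a stored arc, using $T-j$ queries to reach the end and $j$ more to return to $y$. Hence $p\ge\min\{1/2,ST/(4nN)\}$, which is enough.
\end{proof}

\subsection{The Even--Mansour Game}

The attack follows a walk that commutes with the unknown shift, as in \cite{FJM}. It then applies Lemma~\ref{lem:sign} at the few points where such walks merge, as was done for generic groups in \cite{CK18}.

\begin{proof}[Proof of Theorem~\ref{thm:em}, part 2]
Let $t:=\lfloor\min\{q,\sqrt N\}/16\rfloor\ge1$. For a permutation $F$ of $\bits^n$, define
\[
\ell_F(x):=(F(x)\oplus F(x\oplus j):1\le j\le7)\in\bits^{7n}.
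\]
This can be computed with $8$ queries to $F$, and $\ell_E(x)=\ell_\pi(x\oplus u)$.

The public coins specify a uniform function $g:\bits^{7n}\to\bits^n$, and they mark each element of $\bits^{7n}$ independently with probability $1/t$. Let $F$ be the permutation held by the challenger. Starting from $x_0:=0$, set $x_{s+1}:=x_s\oplus g(\ell_F(x_s))$. The label is the first marked element among $\ell_F(x_t),\dots,\ell_F(x_{2t-1})$, or a special symbol if there is none. This takes at most $16t\le q$ queries.

We first show that $\ell_\pi$ is injective with probability at least $0.999$. Take $x\ne x'$. If $x\oplus x'>7$, the sixteen points involved in $\ell_\pi(x)=\ell_\pi(x')$ are distinct, and the equality has probability at most $(N-15)^{-7}$. Otherwise, the eight points $x\oplus j$, $0\le j\le7$, split into four pairs with difference $x\oplus x'$. The equality then forces the images of all four pairs to have the same difference, which has probability at most $(N-7)^{-3}$. The claim follows since $N^2(N-15)^{-7}+7N(N-7)^{-3}<0.001$ for $N\ge256$.

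Condition on a $\pi$ for which $\ell_\pi$ is injective. Then $f(z):=z\oplus g(\ell_\pi(z))$ is a uniform random map, and in the real world $x_s\oplus u=f^s(u)$. Let $U_0$ be the set of marked elements $\ell_\pi(z)$ with $z$ in the image of $f^t$. The points $f^s(u)$, $0\le s<2t$, are distinct with probability at least $1-2t^2/N\ge127/128$. So in the real world the label lies in $U_0$ with probability at least $\frac{127}{128}(1-e^{-1})>0.62$. By Lemma~\ref{lem:image}, $\EE|U_0|\le3N/t^2$. Hence $|U_0|$ exceeds $M:=30N/t^2$ with probability at most $0.1$.

Let $U:=U_0$ if $\ell_\pi$ is injective and $|U_0|\le M$, and let $U:=\emptyset$ otherwise. In the real world, the label lies in $U$ with probability at least $0.999\cdot0.52>0.51$. In the ideal world $\rho$ is independent of $U$, so the probability that $\ell_\rho(x)\in U$ for some $x$ is at most $NM(N-7)^{-7}<0.01$. Lemma~\ref{lem:sign} now gives
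\[
\Adv(S,0)\ge\frac1{10}\min\left\{1,\ t\sqrt{\frac S{30N}}\right\}.
\]
The result follows from $t\ge\min\{q,\sqrt N\}/32$, $S\ge1$ and $320\sqrt{30}<1800$.
\end{proof}

\section{Isolated Keys in an Exchangeable Array}\label{sec:array}

In this section we prove Proposition~\ref{prop:array}. We first show that adaptivity does not help the algorithm, and then we apply Lemma~\ref{lem:tail}.

\begin{proof}[Proof of Proposition~\ref{prop:array}]
We may assume $P<N$, since otherwise the bound exceeds $1$. Reading more cells cannot create an isolated index, so we may also assume that exactly $P$ distinct cells are read. Let $p:=P/N$.

Take an independent uniform permutation $\tau$ of $[N]$. Move the content of cell $j$ to position $\tau(j)$, and replace each $J_i$ by $\tau(J_i)$. By exchangeability, this does not change the joint law of the array, the keys and $R$. We call $j$ the \emph{origin} of position $\tau(j)$.

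Condition on the values of $X,J_1,\dots,J_m,R$ before the move. The input of the algorithm is then fixed. The next position that it reads is determined by the origins of the positions read so far. The origin of that position is uniform among the origins not yet seen. Hence the origins read form a uniform $P$-subset of $[N]$.

Let $s$ be the number of $i$ such that $J_i\ne J_l$ for all $l\ne i$. No index is isolated exactly when these $s$ origins are all read, which has conditional probability at most $p^s$. Therefore
\[
\PP(\text{no $i$ is isolated})\le\EE[p^s].
\]

To bound the right hand side, toss an independent coin for each $i$, with probability $p$ of heads. At step $t\in[m]$, reveal $J_t$ and coin $t$. Say that $i\le t$ is \emph{lost} at time $t$ if coin $i$ shows heads, or if $J_i=J_l$ for some $l\le t$ with $l\ne i$. Then $\EE[p^s]$ is the probability that all $m$ indices are lost at time $m$.

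Let $\xi_t$ be the number of indices that become lost at step $t$. An earlier index can become lost only if its key equals $J_t$. Indices that are not lost have distinct keys, so $\xi_t\le2$. If $\xi_t\ge1$, then coin $t$ shows heads or $J_t$ repeats an earlier key. If $\xi_t=2$, then $J_t$ repeats an earlier key. So Lemma~\ref{lem:tail} applies with $\lambda_t=p+m/N$ and $\mu_t=m/N$. This gives $\lambda/m=(P+m)/N$ and $\mu/m=m/N$, as required.
\end{proof}

\section{Isolated Keys over a Random Permutation}\label{sec:perm}

In this section we prove Proposition~\ref{prop:perm}. We condition on $R$ throughout. We assume $4dP\le N$, since otherwise the bound exceeds $1$.

At a given time, call $i$ \emph{hidden} if no edge used so far by a query to $E_i$ has also been used by a query to $\pi$ or to another cipher. All indices are hidden at the start, and an index never becomes hidden again. At the end, the hidden indices are the isolated ones.

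The \emph{history} consists of the queries and answers so far, the set of hidden indices after each query, and the keys of the indices that are no longer hidden. An edge is \emph{public} if it has been used by a query to $\pi$ or to a cipher whose index is not hidden. The history determines the public edges and the next query. The following lemma says that hidden keys remain hard to guess.

\begin{lem}\label{lem:post}
Condition on a history in which $i$ is hidden, and on the keys of all other indices. Then $u_i$ takes any given value with probability at most $2/N$, and so does $v_i$.
\end{lem}

\begin{proof}
Fix a history of positive probability. For a hidden index $l$, each pair $(x,y)$ with $E_l(x)=y$ recorded in the history induces the pair $(x\oplus u_l,y\oplus v_l)$. Call a choice of the hidden keys \emph{compatible} if no pair induced by a hidden index shares its input or its output with a public edge, or with a pair induced by another hidden index.

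Suppose that the revealed keys have their recorded values. We claim that the history occurs if and only if the hidden keys are compatible and $\pi$ contains all public edges and all induced pairs. These conditions are necessary, because distinct edges of a permutation have distinct inputs and distinct outputs. Conversely, suppose that they hold. Then all answers are as recorded, and the hidden indices take part in no coincidence of edges. The coincidences among the remaining queries, and the times at which they occur, are determined by the recorded answers and keys. So the hidden sets are also as recorded. This proves the claim.

For compatible keys, the number $a$ of distinct edges that $\pi$ must contain depends only on the history. The probability that $\pi$ contains them is $(N-a)!/N!$. Hence, given the history, the hidden keys have their original law conditioned on compatibility.

Now fix the other keys as well. Index $i$ induces at most $d$ pairs, and there are at most $P$ other edges. Since $u_i$ and $v_i$ are each uniform, compatibility fails under the original law with probability at most $2dP/N\le1/2$. Conditioning on compatibility therefore increases probabilities by a factor of at most $2$.
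\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
Let $\xi_t$ be the number of indices that stop being hidden at query $t$. If the algorithm has already halted, let $\xi_t=0$. An index can stop being hidden in only two ways:
\begin{itemize}
\item[(a)] the query is not to $E_i$, but it uses an edge already used by $E_i$, for some hidden $i$;
\item[(b)] the query is to $E_j$ with $j$ hidden, and it uses a public edge or an edge of another hidden index.
\end{itemize}
An edge belongs to at most one hidden index, so $\xi_t\le2$. Moreover, $\xi_t=2$ is possible only if (a) occurs in a query to one of the ciphers.

Condition on the history, and suppose that the next query is a forward query. The input of the edge that it uses is determined by the history and, if the query is to $E_j$, by $u_j$. For (a) to occur with a given $i$, this input must equal $x\oplus u_i$ for one of at most $d$ recorded values $x$. By Lemma~\ref{lem:post}, this has probability at most $2d/N$. So (a) has probability at most $2kd/N$.

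If (b) occurs without (a), then the edge is public. For a query $E_j(x)$, this means that $x\oplus u_j$ is the input of one of at most $P$ public edges. By Lemma~\ref{lem:post}, this has probability at most $2P/N$. Inverse queries satisfy the same bounds, with outputs and the keys $v_i$ in place of inputs and the keys $u_i$.

Let $\chi_t$ be $1$ if query $t$ is to one of the ciphers, and $0$ otherwise, so that $\sum_t\chi_t\le kd$. We may apply Lemma~\ref{lem:tail} with $L=P$, $m=k$ and
\[
\lambda_t=\frac{2kd}N+\chi_t\frac{2P}N,\qquad\mu_t=\chi_t\frac{2kd}N,\qquad\lambda=\frac{4kdP}N,\qquad\mu=\frac{2k^2d^2}N.
\]
No index is isolated exactly when $\sum_t\xi_t=k$, so the stated bound follows.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

For $x>0$, we have $\EE[x^{\xi_t}\mid\mathcal F_{t-1}]\le1+\lambda_tx+\mu_tx^2\le\exp(\lambda_tx+\mu_tx^2)$. Hence
\[
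M_t:=\prod_{s\le t}x^{\xi_s}\exp(-\lambda_sx-\mu_sx^2)
\]
is a nonnegative supermartingale with $M_0=1$. On the event $\sum_t\xi_t=m$, we have $M_L\ge x^m\exp(-\lambda x-\mu x^2)$. By Markov's inequality, this event has probability at most $x^{-m}\exp(\lambda x+\mu x^2)$.

Let $a:=\lambda/m$, $c:=\sqrt{\mu/m}$ and $x:=1/(a+c)$. Since $cx\le1$, we get
\[
\lambda x+\mu x^2=m(ax+c^2x^2)\le m(ax+cx)=m.
\]
The probability is therefore at most $e^m(a+c)^m$.\qed

\section{Proof of Lemmas in Section~\ref{sec:opt}}\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Condition on the oracle and on the public coins of the procedure. For a label $\ell$, let $\Delta(\ell)$ be its probability in the real world minus its probability in the ideal world. Using further public coins, give each label an independent uniform bucket $\eta(\ell)\in[S]$ and an independent uniform sign $s(\ell)$. Let
\[
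Z_j:=\sum_{\ell:\eta(\ell)=j}s(\ell)\Delta(\ell).
\]
The advice consists of the signs of $Z_1,\dots,Z_S$, with zero counted as positive. The attacker computes its label $\ell$ and outputs $1$ if $s(\ell)$ is the sign of $Z_{\eta(\ell)}$. Since $\sum_\ell\Delta(\ell)=0$, the difference between the two worlds is $\frac12\sum_j|Z_j|$.

Given $\eta$, we have $\EE Z_j^4\le3(\EE Z_j^2)^2$, so H\"older's inequality gives $\EE|Z_j|\ge(\EE Z_j^2/3)^{1/2}$. Let $n_j$ be the number of elements of $U$ in bucket $j$. By the Cauchy--Schwarz inequality in each bucket,
\[
\sum_j\EE\big[|Z_j|\bigm|\eta\big]\ge\frac1{\sqrt3}\sum_{\ell\in U}\frac{|\Delta(\ell)|}{\sqrt{n_{\eta(\ell)}}}.
\]
For $\ell\in U$ we have $\EE n_{\eta(\ell)}\le1+M/S$. So Jensen's inequality gives $\EE[n_{\eta(\ell)}^{-1/2}]\ge(1+M/S)^{-1/2}$. By assumption, the average of $\sum_{\ell\in U}\Delta(\ell)$ over the oracle and the coins is at least $1/2$. The advantage is therefore at least
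\[
\frac1{4\sqrt3\sqrt{1+M/S}}\ge\frac1{4\sqrt6}\min\{1,\sqrt{S/M}\},
\]
and $4\sqrt6<10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:image}]
Fix $y\in[N]$. Let $\Lambda_s$ be the set of points whose orbit first reaches $y$ at time $s$, so that $\Lambda_0=\{y\}$. If $y\in f^t([N])$, then $\Lambda_t\ne\emptyset$ or $y$ lies on a cycle of length at most $t$. The second event has probability at most $t/N\le1/t$. It remains to show that $\PP(\Lambda_t\ne\emptyset)\le2/t$.

Condition on $\Lambda_0,\dots,\Lambda_s$. Put $a:=|\Lambda_s|$ and $K:=N-|\Lambda_0\cup\dots\cup\Lambda_{s-1}|$. Then $|\Lambda_{s+1}|$ is binomial with $K-a$ trials and success probability $a/K$. For $\theta\in[0,1]$ and $a<K$, the inequality $1-x\ge e^{-x/(1-x)}$ gives
\[
\EE\,\theta^{|\Lambda_{s+1}|}=\left(1-\frac{a(1-\theta)}K\right)^{K-a}\ge e^{-a(1-\theta)},
\]
where $0^0=1$. If $a=K$, then $\Lambda_{s+1}$ is empty and the same lower bound holds.

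Define $\theta_0:=0$ and $\theta_{j+1}:=e^{-(1-\theta_j)}$. Applying the last inequality $t$ times, we get
\[
\PP(\Lambda_t=\emptyset)=\EE\,\theta_0^{|\Lambda_t|}\ge\EE\,\theta_1^{|\Lambda_{t-1}|}\ge\dots\ge\theta_t.
\]
With $p_j:=1-\theta_j$, we have $p_{j+1}=1-e^{-p_j}\le p_j/(1+p_j/2)$. Hence $1/p_{j+1}\ge1/p_j+1/2$, and so $p_t\le2/t$.
\end{proof}

\end{document}
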